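\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CA}{\mathcal A}
\newcommand{\CV}{\mathcal V}
\newcommand{\CCD}{\mathcal D}
\newcommand{\CM}{\mathfrak M}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathbf F}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\HSP}{\mathbb{HSP}}
\newcommand{\AP}[1]{\ensuremath{(\mathrm{AP})_{#1}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

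\begin{document}
\title{Amalgamated coproducts in finitely generated quasivarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study coproducts with an amalgamated subalgebra in a quasivariety $\CA$
generated by finitely many finite algebras. No assumption is made about
reducts or congruence lattices. We show that, if the generating algebras have
at most $m$ elements, then $\CA$ has the amalgamation property as soon as
amalgams exist over the algebras with at most $3m$ generators. This bound is
optimal up to a constant factor. It follows that the amalgamation property is
decidable for finitely generated quasivarieties of finite type. We also show
that amalgamation forces such a quasivariety to have a finite basis of
quasi-identities.

Together, the two theorems give an algorithm that decides the amalgamation
property for every residually small finitely generated variety, and they
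establish Park's finite basis conjecture for varieties with the amalgamation
property. As applications we decide strong amalgamation, injectivity and the
existence of a model completion, and we examine the case of distributive
lattice-based algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

One of the main reasons for describing the coproducts in a class of algebras
is to learn whether the class has the amalgamation property. That question has
been answered for a great many individual classes (see the survey
\cite{KMPT}), and it matters in logic because of its link with interpolation
\cite{CzP,Met}. Cabrer and Priestley \cite{CP} replaced the class-by-class
study of coproducts by a general theory, covering the finitely generated
quasivarieties with a reduct in the variety $\CCD$ of bounded distributive
lattices. They showed that one can decide whether the forgetful functor from
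such a class to $\CCD$ preserves coproducts, and they used duality to explain
when the class admits free products. Here we ask when free products exist
\emph{with an amalgamated subalgebra}, and we answer this for all finitely
generated quasivarieties.

Let $\CM$ be a finite set of finite algebras, each with at most $m$ elements,
and let $\CA=\ISP(\CM)$. A \emph{span} in $\CA$ is a pair of embeddings with a
common domain, called its \emph{base}. We usually treat the embeddings as
inclusions and write $\B\geq\A\leq\C$. An \emph{amalgam} of the span is an
algebra in $\CA$ together with embeddings of $\B$ and $\C$ into it that agree
on $A$. The class has the \emph{amalgamation property} if every span has an
amalgam. Any one finite span can be tested, and if the property fails then it
fails on a finite span. The difficulty is to know when the testing may stop.

Our principal result is Theorem~\ref{Thm:Main} (Amalgamation Theorem). It says
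that only bases with at most $3m$ generators have to be considered, and hence
only finitely many spans. Consequently \emph{the amalgamation property is
decidable for finitely generated quasivarieties of finite type}. The number
$3m$ cannot be replaced by $m-2$ (Example~\ref{Ex:Lower}).

Since the work of Gr\"atzer and Lakser \cite{GL}, the usual route to
amalgamation has been a reduction to subdirectly irreducible algebras by means
of the congruence extension property; see \cite{MMT,FM}. In a residually small
congruence-modular variety nothing is lost in this way, because there
amalgamation implies congruence extension, by theorems of Bergman and McKenzie
\cite{BM} and Kearnes \cite{Ke}. Along these lines Fussner and Metcalfe
\cite[Theorem~5.1]{FM} decided the amalgamation property for finitely generated
congruence-distributive varieties whose finitely subdirectly irreducible
members are closed under subalgebras. They decided strong amalgamation when the
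variety is also arithmetical. These are the closest earlier results known to
us. For quasivarieties, amalgamation does not imply relative congruence
extension, even when there is a reduct in $\CCD$ (Example~\ref{Ex:NoCEP}), so a
different method is required. A related decision problem, whose input is a
relational Horn sentence instead of a set of generating algebras, is studied in
\cite{Ry}.

Our second result is Theorem~\ref{Thm:Basis} (Finite Basis Theorem):
\emph{a finitely generated quasivariety of finite type with the amalgamation
property has a finite basis of quasi-identities}. The same conclusion was known
under hypotheses on congruences, such as relative congruence-distributivity
\cite{Pi} or definability of relative principal congruences or subcongruences
\cite{CzD,NS}. Park \cite{Pa} conjectured that a variety of finite type is
finitely based whenever its subdirectly irreducible members have bounded finite
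size. This holds for varieties with a difference term \cite{KSW}, and our
theorem proves it for all varieties with the amalgamation property. The basis
we obtain is explicit. That allows us to decide amalgamation for \emph{every
residually small finitely generated variety} of finite type, without being told
a bound on its subdirectly irreducible members (Theorem~\ref{Thm:Var}).

As in \cite{CP}, we study an algebra through its homomorphisms into members of
$\CM$, although we do not need a duality. Section~\ref{Sec:Prel} sets this up.
Section~\ref{Sec:Amal} proves the Amalgamation Theorem. Its key step shows that
amalgamation over small bases permits us to enlarge all three algebras of an
arbitrary span at once. After finitely many such enlargements, the obstructions
to extending a homomorphism are confined to small subalgebras.
Section~\ref{Sec:Basis} deals with finite bases and with varieties, and
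Section~\ref{Sec:App} contains applications and examples.

The finite bound $m$ is used in all the main arguments. Our methods therefore
give no decision procedure for a variety $\HSP(\M)$ that is residually large,
though they always apply to the quasivariety $\ISP(\M)$.

\section{Preliminaries: points and pushouts}\label{Sec:Prel}

We refer to \cite{BS,Go} for background. Algebras are non-empty, and empty
products are allowed. Throughout, $\CM$ is a finite set of finite algebras of a
common type, $m\geq 2$ is an upper bound for their sizes, and $\CA=\ISP(\CM)$.
Thus $\CA$ is a locally finite quasivariety. In statements about algorithms the
type is finite and algebras are given by their operation tables.

We write $\gen X$ for the subalgebra generated by $X$, and call an algebra
\emph{$k$-generated} if it has a generating set with at most $k$ elements. A
congruence $\theta$ on $\A$ is an \emph{$\CA$-congruence} if
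$\A/\theta\in\CA$. Any set of pairs lies in a least $\CA$-congruence.

A \emph{point} of $\A$ is a homomorphism $x\colon\A\to\M$ with $\M\in\CM$. The
points are the elements of the multisorted dual of $\A$ used in natural duality
theory \cite{CD,CP}. Two points \emph{agree} on a set if they have the same
codomain and take the same values on that set. An algebra belongs to $\CA$ if
and only if its points separate its elements. The kernel of a point is an
$\CA$-congruence.

A span $\B\geq\A\leq\C$ has a pushout, or \emph{amalgamated coproduct},
$\B\amalg_{\A}\C$ in $\CA$. This is generated by the images of $\B$ and $\C$,
so it is finite when the span is. The span has an amalgam if and only if both
canonical maps into the pushout are injective. A point of the pushout amounts
to a point of $\B$ and a point of $\C$ that agree on $A$. This gives the
following form of the criterion in \cite[Lemma~2]{GL}.

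\begin{lemma}\label{Lem:Points}
For a span $\B\geq\A\leq\C$ in $\CA$, the following statements are equivalent:
\begin{enumerate}
\item the canonical map $\B\to\B\amalg_{\A}\C$ is injective;
\item for all $b\neq b'$ in $B$ there are points $x$ of $\B$ and $y$ of $\C$
that agree on $A$ and satisfy $x(b)\neq x(b')$.
\end{enumerate}
\end{lemma}

We also need two standard reductions.

\begin{lemma}\label{Lem:OneStep}
A locally finite quasivariety has the amalgamation property provided that it
contains an amalgam for each of its finite spans of the form
$\gen{A\cup\{b\}}\geq\A\leq\gen{A\cup\{c\}}$.
\end{lemma}

\begin{proof}
Let $P(i,j)$ assert that a finite span $\B\geq\A\leq\C$ has an amalgam whenever
$\B$ and $\C$ are generated over $A$ by at most $i$ and at most $j$ elements,
respectively. Assume $P(i,1)$ and $P(i,j)$, let $\B$ be generated over $A$ by
$i$ elements, and let $\C=\gen{A\cup\{c_0,\dots,c_j\}}$. Put
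$\C_0=\gen{A\cup\{c_0\}}$. Then $\B\amalg_{\A}\C_0$ is a finite amalgam of $\B$
and $\C_0$, and it is generated over $C_0$ by $i$ elements. It can therefore be
amalgamated with $\C$ over $\C_0$. This proves $P(i,j+1)$. Hence $P(1,1)$
implies $P(1,i)$ for all $i$, then $P(i,1)$ by symmetry, and then $P(i,j)$ for
all $i,j$.

For an arbitrary span, take the axioms of the quasivariety and the diagrams of
$\B$ and $\C$, with shared names for the elements of $A$. Each finite part of
this theory holds in an amalgam of a finite span. By compactness the theory has
a model, and this is an amalgam.
\end{proof}

Put $s(k)=\sum_{\M\in\CM}|M|^k$.

\begin{lemma}\label{Lem:Shrink}
Let $\D$ be a $k$-generated subalgebra of $\B\in\CA$. Then there is a
homomorphism, injective on $D$, from $\B$ into a product of at most $s(k)$
members of $\CM$.
\end{lemma}

\begin{proof}
The points of $\B$ have at most $s(k)$ distinct restrictions to $\D$. Choose
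one point for each restriction, and use these as coordinates.
\end{proof}

\section{Amalgamation}\label{Sec:Amal}

We say that $\CA$ satisfies $\AP k$ if every finite span in $\CA$ with a
$k$-generated base has an amalgam. Our aim is to pass from this condition to
arbitrary bases.

We begin with spans in which one side maps homomorphically to the other. The
proof combines two minimal choices: a point of $\B$, and a set on which that
point cannot be matched by a point of $\C$.

\begin{lemma}\label{Lem:Split}
Assume $\AP{m+3}$. Let $\B\geq\A\leq\C$ be a finite span in $\CA$, and suppose
that there is a homomorphism $\varphi\colon\B\to\C$ fixing $A$ pointwise. Then
the canonical map $\B\to\B\amalg_{\A}\C$ is injective.
\end{lemma}

\begin{proof}
For points $w\colon\B\to\M$ and $w'\colon\B\to\M'$, write $w\succcurlyeq w'$ if
there is a homomorphism $p\colon\M\times\C\to\M'$ with
\[
w'(e)=p(w(e),\varphi(e))\qquad\text{for all }e\in B.
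\]
The first projection shows that $\succcurlyeq$ is reflexive. If $p$ witnesses
$w\succcurlyeq w'$ and $q$ witnesses $w'\succcurlyeq w''$, then
$(n,c)\mapsto q(p(n,c),c)$ witnesses $w\succcurlyeq w''$. So $\succcurlyeq$ is
a pre-order.

Fix $b\neq b'$ in $B$. The points separating $b$ and $b'$ form a non-empty
finite set. We may therefore choose one of them, $w\colon\B\to\M$, such that
\begin{equation}\label{Eq:Min}
w\succcurlyeq w'\text{ and }w'(b)\neq w'(b')
\quad\Longrightarrow\quad w'\succcurlyeq w.
\end{equation}
By Lemma~\ref{Lem:Points}, it suffices to find a point of $\C$ agreeing with
$w$ on $A$.

Suppose there is none. Choose $T\subseteq A$ so that $w$ maps $T$ bijectively
onto $w(A)$. Then $|T|\leq m$. For $a\in A$, let $\bar a$ be the element of $T$
with $w(\bar a)=w(a)$. Call $S\subseteq A$ an \emph{obstruction} if no point of
$\C$ agrees with $w$ on $T\cup S$. Since $A$ is an obstruction, there is an
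obstruction $S$ of least cardinality. Take $J\subseteq S$ with
$|J|=\min\{3,|S|\}$ and put $\D=\gen{T\cup J}$. Let $\theta$ be the least
$\CA$-congruence on $\C$ containing the pairs $(a,\bar a)$ for
$a\in S\setminus J$. We claim that
\begin{equation}\label{Eq:Ker}
\theta\cap D^2\subseteq\ker w.
\end{equation}

Suppose instead that $(u,v)\in\theta\cap D^2$ and $w(u)\neq w(v)$. Then
$\theta$ is not the equality relation, so $J\neq S$ and $|J|=3$. The set
$S'=(S\setminus J)\cup\{u,v\}$ is smaller than $S$, so some point $y$ of $\C$
agrees with $w$ on $T\cup S'$. We have $y(a)=y(\bar a)$ for
$a\in S\setminus J$, and hence $\theta\subseteq\ker y$. But now
$w(u)=y(u)=y(v)=w(v)$. This contradiction proves \eqref{Eq:Ker}.

Let $\D'$ be the image of $\D$ in $\C/\theta$. It is $(m+3)$-generated, and by
\eqref{Eq:Ker} the rule $a/\theta\mapsto(w(a),a/\theta)$ defines an embedding
of $\D'$ into $\M\times(\C/\theta)$. So we have a finite span
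\[
\M\times(\C/\theta)\ \geq\ \D'\ \leq\ \C/\theta
\]
to which $\AP{m+3}$ applies. Define $\psi\colon\B\to\M\times(\C/\theta)$ by
$\psi(e)=(w(e),\varphi(e)/\theta)$, and note that $\psi(b)\neq\psi(b')$.
Lemma~\ref{Lem:Points} provides points $p$ of $\M\times(\C/\theta)$ and $y'$ of
$\C/\theta$, with a common codomain $\M'$, such that
\[
p(\psi(b))\neq p(\psi(b'))\qquad\text{and}\qquad
p(\psi(a))=y'(a/\theta)\ \text{ for }a\in D.
\]
Put $w'=p\circ\psi$, and define $y\colon\C\to\M'$ by $y(c)=y'(c/\theta)$. Then
$w'$ and $y$ agree on $T\cup J$. For $a\in S\setminus J$ we have
$a/\theta=\bar a/\theta$ and $\psi(a)=\psi(\bar a)$, so
\[
w'(a)=w'(\bar a)=y(\bar a)=y(a).
\]
Thus $w'$ and $y$ agree on the whole of $T\cup S$.

By construction $w\succcurlyeq w'$ and $w'(b)\neq w'(b')$. So \eqref{Eq:Min}
gives a homomorphism $q\colon\M'\times\C\to\M$ with $w(e)=q(w'(e),\varphi(e))$
for all $e\in B$. Define a point $z$ of $\C$ by $z(c)=q(y(c),c)$. For
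$a\in T\cup S$,
\[
z(a)=q(y(a),a)=q(w'(a),\varphi(a))=w(a).
\]
This is impossible, since $S$ is an obstruction.
\end{proof}

It follows that pushing out along an embedding of a small subalgebra preserves
embeddings between algebras of any finite size.

\begin{lemma}\label{Lem:Flat}
Assume $\AP k$, where $k\geq m+3$. Let $\D\leq\A\leq\B$ and $\D\leq\E$ be
finite members of $\CA$, with $\D$ being $k$-generated. Put
$\A'=\A\amalg_{\D}\E$ and $\B'=\B\amalg_{\D}\E$. Then the canonical maps
$\A\to\A'$, $\B\to\B'$ and $\varphi\colon\A'\to\B'$ are injective.
\end{lemma}

\begin{proof}
The first two maps are injective by $\AP k$. So $\A'\geq\A\leq\B'$ is a span,
and $\varphi$ fixes $A$ pointwise. Let $\bP$ be the pushout of this span, with
canonical maps $i\colon\A'\to\bP$ and $j\colon\B'\to\bP$. By
Lemma~\ref{Lem:Split}, $i$ is injective.

Pushouts compose, so $\B'$ is also the pushout of $\A'\geq\A\leq\B$. The maps
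$i$ and $j|_B$ agree on $A$. Hence there is a homomorphism
$\gamma\colon\B'\to\bP$ with $\gamma\circ\varphi=i$, and so $\varphi$ is
injective.
\end{proof}

Next we give a local test for extending a homomorphism to one new generator.
We collect one obstruction for each possible value of the generator, a device
familiar from the study of relational structures (compare \cite{PP}). For
algebras it is essential that the local extensions take no new values.

\begin{lemma}\label{Lem:Extend}
Let $\A\leq\C=\gen{A\cup\{c\}}$, and let $h\colon\A\to\N$ be a surjective
homomorphism, where $|N|\leq m$. Suppose that the restriction of $h$ to each
$3m$-generated subalgebra of $\A$ extends to a homomorphism $\C\to\N$. Then $h$
extends to a homomorphism $\C\to\N$.
\end{lemma}

\begin{proof}
For $n\in N$, choose $a_n\in h^{-1}(n)$ and let $\theta_n$ be the congruence on
$\C$ generated by $(c,a_n)$. The natural map $\A\to\C/\theta_n$ is surjective.
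So $h$ extends to $\C$ if $\theta_n\cap A^2\subseteq\ker h$ for some $n$.

Suppose there is no such $n$. For each $n$, choose
$(u_n,v_n)\in\theta_n\cap A^2$ with $h(u_n)\neq h(v_n)$. By hypothesis, some
homomorphism $g\colon\C\to\N$ agrees with $h$ on all the elements
$a_n,u_n,v_n$. Take $n=g(c)$. Then $g(c)=g(a_n)$, so $\theta_n\subseteq\ker g$.
This yields $h(u_n)=h(v_n)$, a contradiction.
\end{proof}

A point of a given base need not satisfy the hypothesis of
Lemma~\ref{Lem:Extend}. We use Lemma~\ref{Lem:Flat} to enlarge the span until
the image of the base stops growing.

\begin{proposition}\label{Prop:OneGen}
Assume $\AP{3m}$. Let $\B\geq\A\leq\C$ be a finite span in $\CA$ with
$\C=\gen{A\cup\{c\}}$. Then the canonical map $\B\to\B\amalg_{\A}\C$ is
injective.
\end{proposition}

\begin{proof}
Starting from the given span, we construct finite spans
$\B_i\geq\A_i\leq\C_i$ for $0\leq i\leq m$. The three algebras of each span will
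embed compatibly in those of the next, and we shall have:
\begin{enumerate}
\item[(i)] $\C_i=\gen{A_i\cup\{c\}}$;
\item[(ii)] if $i<m$ and $\D\leq\A_i$ is $3m$-generated, then there is a
homomorphism $\C_i\to\A_{i+1}$ fixing $D$ pointwise.
\end{enumerate}

Given the $i$th span, list the $3m$-generated subalgebras of $\A_i$ as
$\D_1,\dots,\D_t$. Let $\E_l$ be a copy of $\C_i$, regarded as an extension of
$\D_l$. For $l=1,\dots,t$ in turn, replace each of the three algebras
$\mathbf X$ of the current span by $\mathbf X\amalg_{\D_l}\E_l$. Since
$3m\geq m+3$, Lemma~\ref{Lem:Flat} applies to both sides of the span. So each
step produces a finite span in which the previous one embeds. The new
right-hand algebra is generated by the old one and the image of $\E_l$, and
hence by the new base and $c$. The canonical map from $\E_l$ to the new base
fixes $D_l$ pointwise. We take the span reached after $t$ steps as the
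$(i+1)$st. Then (i) and (ii) hold.

Now let $b\neq b'$ in $B$. As $\B\leq\B_m$, some point $x\colon\B_m\to\M$
separates them. The chain
\[
x(A_0)\subseteq x(A_1)\subseteq\dots\subseteq x(A_m)
\]
consists of $m+1$ non-empty subsets of $M$. So $x(A_i)=x(A_{i+1})$ for some
$i<m$. Let $\N$ be this subalgebra of $\M$. Composing the maps in (ii) with $x$
shows that, for each $3m$-generated $\D\leq\A_i$, the restriction $x|_D$
extends to a homomorphism $\C_i\to\N$. By (i) and Lemma~\ref{Lem:Extend},
$x|_{A_i}$ extends to a point $y\colon\C_i\to\M$. The points $x|_B$ and $y|_C$
are as required in Lemma~\ref{Lem:Points}.
\end{proof}

We can now assemble our main theorem.

\begin{theorem}[Amalgamation Theorem]\label{Thm:Main}
Let $\CA=\ISP(\CM)$, where $\CM$ is a finite set of algebras with at most $m$
elements each and $m\geq2$. The following statements are equivalent:
\begin{enumerate}
\item[(A)] $\CA$ has the amalgamation property;
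\item[(B)] every finite span in $\CA$ with a $3m$-generated base has an
amalgam;
\item[(C)] a span $\B\geq\A\leq\C$ has an amalgam whenever $\A$ is
$3m$-generated and each of $\B$ and $\C$ is a product of at most $s(3m+2)$
members of $\CM$.
\end{enumerate}
Moreover, there is an algorithm which, given a finite set $\CM$ of finite
algebras of finite type, decides whether $\ISP(\CM)$ has the amalgamation
property.
\end{theorem}

\begin{proof}
Clearly (A) implies (C).

Assume (C). Let $\B\geq\A\leq\C$ be a finite span with a $3m$-generated base,
and let $b\neq b'$ in $B$. By Lemma~\ref{Lem:Shrink} there are homomorphisms
$\beta\colon\B\to\B^*$ and $\gamma\colon\C\to\C^*$ into products as in (C),
with $\beta$ injective on $\gen{A\cup\{b,b'\}}$ and $\gamma$ injective on $A$.
The span formed by $\beta|_A$ and $\gamma|_A$ has an amalgam. So there are
points $x$ of $\B^*$ and $y$ of $\C^*$ such that $x\circ\beta$ and
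$y\circ\gamma$ agree on $A$ and $x\circ\beta$ separates $b$ and $b'$. By
Lemma~\ref{Lem:Points}, $\B$ embeds in the pushout, and by symmetry so does
$\C$. This proves (B).

Assume (B). Proposition~\ref{Prop:OneGen}, applied on each side, shows that
every span of the form in Lemma~\ref{Lem:OneStep} has an amalgam. Hence (A)
holds.

Finally, a span as in (C) is specified by two of the finitely many products
concerned and a $3m$-tuple in each. We can list these spans, and test each of
them by enumerating points and applying Lemma~\ref{Lem:Points}.
\end{proof}

The products in (C) have size at most doubly exponential in the length of the
input, so exhaustive search takes triply exponential time. We have not tried to
optimise this.

\section{Finite bases and residually small varieties}\label{Sec:Basis}

We now assume amalgamation and investigate its consequences. Call a point of a
finite algebra $\A\in\CA$ \emph{stable} if it extends to every finite
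$\B\in\CA$ with $\A\leq\B$. Not every point need be stable, but the stable ones
behave well.

\begin{lemma}\label{Lem:Stable}
Assume that $\CA$ has the amalgamation property, and let $\A\leq\B$ be finite
members of $\CA$.
\begin{enumerate}
\item[(i)] The stable points of $\A$ separate its elements.
\item[(ii)] The stable points of $\A$ are exactly the restrictions of the
stable points of $\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each unstable point of $\A$, choose a finite extension to which it does not
extend. Amalgamating these over $\A$ gives a finite $\A^\sharp\geq\A$ in $\CA$,
every point of which restricts to a stable point of $\A$. This proves (i).

A stable point of $\A$ extends to $\B^\sharp$, and hence to a stable point of
$\B$. Conversely, let $y$ be a stable point of $\B$ and let $\C\geq\A$ be a
finite member of $\CA$. Since $\B\leq\B\amalg_{\A}\C$, the point $y$ extends to
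this pushout. So $y|_A$ extends to $\C$.
\end{proof}

Finite basis theorems in the tradition of McKenzie \cite{McK78,CzD} rely on a
first-order description of principal congruences. In the next proof, stable
points supply a substitute for such a description.

\begin{theorem}[Finite Basis Theorem]\label{Thm:Basis}
Let $\CA=\ISP(\CM)$ be of finite type, with operations of arity at most $r$,
and put $k=\max\{3m+1,\,m+r+2\}$. Assume that $\CA$ has the amalgamation
property. Then an algebra belongs to $\CA$ whenever all its $k$-generated
subalgebras do. In particular, $\CA$ is axiomatised by finitely many
quasi-identities in $k$ variables.
\end{theorem}

\begin{proof}
Let $\bS$ be an algebra whose $k$-generated subalgebras lie in $\CA$. Since
$\CA$ is a quasivariety, in proving $\bS\in\CA$ we may assume that $\bS$ is
generated by finitely many elements $c_1,\dots,c_n$.

\smallskip
\emph{Step 1: some congruences on $\bS$.}
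Fix $b\neq b'$ in $S$. Consider pairs $(T,x_0)$ such that
$\{b,b'\}\subseteq T\subseteq S$, $|T|\leq k$, and $x_0$ is a stable point of
$\gen T$ that is injective on $T$. Such pairs exist by
Lemma~\ref{Lem:Stable}(i), and they all satisfy $|T|\leq m$. Choose one with
$|T|$ as large as possible.

Call a subalgebra $\D\leq\bS$ \emph{small} if it is $k$-generated and contains
$T$. For small $\D$, let $\Omega(\D)$ be the set of stable points of $\D$
extending $x_0$. We have:
\begin{enumerate}
\item[(a)] if $\D\leq\E$ are small, then restriction maps $\Omega(\E)$ onto
$\Omega(\D)$;
\item[(b)] if $x\in\Omega(\D)$ and $c\in D$, then $x(c)=x(t)$ for some
$t\in T$.
\end{enumerate}
Here (a) comes from Lemma~\ref{Lem:Stable}(ii). If (b) failed, the restriction
of $x$ to $\gen{T\cup\{c\}}$ would contradict the choice of $T$.

For $c\in S$ and $t\in T$, define a relation $\theta_{c,t}$ on $S$ as follows.
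Given $u,v\in S$, take a small $\D$ containing $c,u,v$, and put
$(u,v)\in\theta_{c,t}$ if
\[
x(c)=x(t)\ \Longrightarrow\ x(u)=x(v)\qquad\text{for all }x\in\Omega(\D).
\]
The least such $\D$ is $\gen{T\cup\{c,u,v\}}$, so by (a) the definition does
not depend on the choice of $\D$.

The relation is reflexive and symmetric, and it contains $(c,t)$. Any instance
of transitivity can be checked in a single small subalgebra, generated by $T$,
$c$ and three further elements, because $m+4\leq k$. The same is true of
compatibility with a basic operation in one of its arguments, which needs $T$,
$c$, $u$, $v$ and at most $r-1$ parameters. On a small subalgebra containing
$c$ the relation is an intersection of kernels, so these checks succeed. Hence
$\theta_{c,t}$ is a congruence on $\bS$.

Let $\delta$ consist of the pairs $(u,v)$ identified by every member of
$\Omega(\gen{T\cup\{u,v\}})$. Then $(b,b')\notin\delta$, and (a) and (b) give
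\begin{equation}\label{Eq:Meet}
\delta=\bigcap_{t\in T}\theta_{c,t}\qquad\text{for every }c\in S.
\end{equation}
In particular, $\delta$ is a congruence.

\smallskip
\emph{Step 2: $\bS$ is finite.}
Let $\bS_i=\gen{T\cup\{c_1,\dots,c_i\}}$, and let $d_i$ be the number of
$\delta$-classes meeting $S_i$. On $S_0$ the congruence $\delta$ is $\ker x_0$,
so $d_0\leq m$. For $i\geq1$ and $t\in T$, every element of $S_i$ is
$\theta_{c_i,t}$-related to an element of $S_{i-1}$. As
$\delta\subseteq\theta_{c_i,t}$, at most $d_{i-1}$ classes of $\theta_{c_i,t}$
meet $S_i$. So \eqref{Eq:Meet} gives $d_i\leq d_{i-1}^{\,m}$, and therefore
$|S/\delta|\leq m^{m^n}$.

This bound does not depend on $b$ and $b'$. Thus the congruences on $\bS$ with
at most $m^{m^n}$ classes separate its elements. A finitely generated algebra
of finite type has only finitely many such congruences. Hence $\bS$ is finite.

\smallskip
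\emph{Step 3: $\bS\in\CA$.}
By induction on $|S|$ we may assume that all proper subalgebras of $\bS$ lie in
$\CA$. Given $b\neq b'$, we use the notation of Step~1 and find a point of
$\bS$ separating them. If $\bS=\gen T$, then $x_0$ will do. Otherwise let $\A$
be a maximal proper subalgebra containing $T$, and take $c\in S\setminus A$, so
that $\bS=\gen{A\cup\{c\}}$. By Lemma~\ref{Lem:Stable}(ii), $x_0$ extends to a
stable point $h$ of $\A$.

We claim that $\theta_{c,t}\cap A^2\subseteq\ker h$ for some $t\in T$. If not,
choose for each $t$ a pair $(u_t,v_t)\in\theta_{c,t}\cap A^2$ with
$h(u_t)\neq h(v_t)$. Let $\D$ be generated by $T$ and all the $u_t$ and $v_t$,
and let $\E=\gen{D\cup\{c\}}$. Both are small, as $3m+1\leq k$. By
Lemma~\ref{Lem:Stable}(ii) we have $h|_D\in\Omega(\D)$, and by (a) this extends
to some $x\in\Omega(\E)$. By (b), $x(c)=x(t)$ for some $t\in T$. The definition
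of $\theta_{c,t}$ now gives $h(u_t)=h(v_t)$, a contradiction.

For $t$ as in the claim, the natural map $\A\to\bS/\theta_{c,t}$ is surjective
and its kernel lies in $\ker h$. So $h$ extends to a point of $\bS$, and this
point separates $b$ and $b'$. Hence $\bS\in\CA$.

\smallskip
For the last assertion, let $\F$ be the free algebra in $\CA$ on $k$
generators. It is finite. Choose a term representing each of its elements. The
operation tables of $\F$, with the representatives of its generators, give
finitely many identities which ensure that every $k$-generated subalgebra is a
quotient of $\F$. Each of the finitely many quotients of $\F$ outside $\CA$
fails some quasi-identity of $\CA$, which after substitution has $k$ variables.
These identities and quasi-identities axiomatise $\CA$.
\end{proof}

Thus a finite algebra of finite type with no finite basis of quasi-identities
never generates a quasivariety with the amalgamation property.

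We turn to varieties. A variety is \emph{residually small} if some cardinal
bounds the sizes of its subdirectly irreducible members. The next proof adapts
the compactness argument of Taylor \cite{Ta} and of Baldwin and Berman
\cite{BB}.

\begin{lemma}\label{Lem:Bound}
Let $\CV$ be a locally finite, residually small variety with the amalgamation
property. Then its subdirectly irreducible members have bounded finite size.
\end{lemma}

\begin{proof}
Call a tuple $(a,b,u,v)$ in a member of $\CV$ \emph{critical} if
$\gen{a,b,u,v}$ has an extension in $\CV$ in which $(a,b)$ lies in the
congruence generated by $(u,v)$. This depends only on the equations that the
tuple satisfies. The free algebra on four generators is finite, so being
critical is expressed by a quantifier-free formula.

In a subdirectly irreducible algebra there are $a\neq b$ such that $(a,b,u,v)$
is critical whenever $u\neq v$. Suppose there is no finite bound, and let
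$\kappa$ be any cardinal. By compactness, some $\A\in\CV$ has elements
$a\neq b$ and $u_\alpha$, for $\alpha<\kappa$, such that
$(a,b,u_\alpha,u_\beta)$ is critical whenever $\alpha\neq\beta$. Amalgamate
$\A$ with the witnessing extensions one at a time, taking unions at limit
stages. We obtain $\B\geq\A$ in $\CV$ on which every congruence identifying two
of the $u_\alpha$ contains $(a,b)$. The quotient of $\B$ by a maximal
congruence omitting $(a,b)$ is subdirectly irreducible and has at least
$\kappa$ elements. This contradicts residual smallness.
\end{proof}

\begin{theorem}\label{Thm:Var}
The following statements hold for varieties of finite type.
\begin{enumerate}
\item[(i)] Every locally finite, residually small variety with the amalgamation
property has a finite basis of identities.
\item[(ii)] There is an algorithm which, given a finite algebra $\M$ such that
$\HSP(\M)$ is residually small, decides whether $\HSP(\M)$ has the amalgamation
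property.
\end{enumerate}
\end{theorem}

\begin{proof}
A variety as in (i) is a finitely generated quasivariety, by
Lemma~\ref{Lem:Bound}. By Theorem~\ref{Thm:Basis} it is defined by finitely
many quasi-identities. By compactness, these follow from finitely many of its
identities.

For (ii), let $\CV=\HSP(\M)$ and let $r$ bound the arities. The finitely
generated free algebras of $\CV$ are finite and can be computed. So we can
compute the $n$-generated members of $\CV$ for each $n$, and the pushout in
$\CV$ of any finite span. For $n\geq2$, let $\CA_n$ be the quasivariety
generated by the members of $\CV$ with at most $n$ elements, and put
$k_n=\max\{3n+1,\,n+r+2\}$. Run two searches in parallel.

The first looks for a finite span in $\CV$ with no amalgam. By
Lemma~\ref{Lem:OneStep}, it succeeds exactly when $\CV$ lacks the amalgamation
property.

The second looks for an $n$ such that $\CA_n$ has the amalgamation property and
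contains every $k_n$-generated member of $\CV$. By Theorem~\ref{Thm:Main}, each
$n$ can be tested. If such an $n$ is found, then $\CV=\CA_n$ by
Theorem~\ref{Thm:Basis}, so $\CV$ has the amalgamation property. Conversely, if
$\CV$ is residually small and has the amalgamation property, then such an $n$
exists by Lemma~\ref{Lem:Bound}.
\end{proof}

Part (ii) is not just the special case of Theorem~\ref{Thm:Main} in which $\CM$
lists the subdirectly irreducible algebras. That list is not part of the input,
and the residual bound of a finite algebra is not computable \cite{McK96}.

\section{Applications}\label{Sec:App}

We first decide some properties related to amalgamation. We then return to the
setting of \cite{CP}, and finish by showing that the bound in
Theorem~\ref{Thm:Main} has the right order of magnitude.

\subsection*{Model completions and the Robinson property}

The theory of a locally finite universal class in a finite language has a model
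completion if and only if the class has the amalgamation property
\cite{Wh,Li}. Also, a quasivariety has the amalgamation property if and only if
its equational consequence relation has the Robinson property (see \cite{CzP},
and \cite{Met} for an account in the case of varieties). So
Theorem~\ref{Thm:Main} has the following consequence.

\begin{corollary}
It is decidable whether the theory of $\ISP(\CM)$ has a model completion, and
whether its equational consequence relation has the Robinson property.
\end{corollary}

\subsection*{Strong amalgamation}

An amalgam of $\B\geq\A\leq\C$ is \emph{strong} if the images of $B$ and $C$
meet only in the image of $A$. The \emph{strong amalgamation property} asks for
a strong amalgam of every span. Given $\A\leq\B$ in $\CA$, we say that $\A$
\emph{determines} $b\in B$ if any two points of $\B$ that agree on $A$ also
agree at $b$. Following Isbell \cite{Is}, we call $\A$ \emph{closed} in $\B$ if
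it determines no element outside $A$.

\begin{theorem}\label{Thm:SAP}
Let $l=(m+1)(m+2)/2$. The following statements are equivalent:
\begin{enumerate}
\item $\CA$ has the strong amalgamation property;
\item $\CA$ has the amalgamation property and, in each product of at most
$s(l+1)$ members of $\CM$, every $l$-generated subalgebra is closed.
\end{enumerate}
Hence the strong amalgamation property of $\ISP(\CM)$ is decidable.
\end{theorem}

\begin{proof}
In a strong amalgam of $\B\geq\A\leq\B$, the two copies of any
$b\in B\setminus A$ are separated by a point. So (1) implies (2).

Assume (2). We show that $\A$ is closed in $\B$ for all finite $\A\leq\B$ in
$\CA$. Suppose that $\A$ determines $b$. If $\A$ is $l$-generated, apply
Lemma~\ref{Lem:Shrink} to $\gen{A\cup\{b\}}$. The image of $\A$ determines the
image of $b$, so $b\in A$ by (2).

In general we use induction on $|A|$, and may assume that $A$ contains distinct
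elements $a_0,\dots,a_m$. For $i<j$, let $\theta_{ij}$ be the least
$\CA$-congruence on $\B$ containing $(a_i,a_j)$. The image of $\A$ in
$\B/\theta_{ij}$ is smaller than $\A$ and determines $b/\theta_{ij}$. So
$(b,a_{ij})\in\theta_{ij}$ for some $a_{ij}\in A$. Suppose that points $x$ and
$y$ of $\B$ agree on all the $a_i$ and $a_{ij}$. By the pigeonhole principle
there are $i<j$ such that both points identify $a_i$ and $a_j$. Then
$x(b)=x(a_{ij})=y(a_{ij})=y(b)$. So $b$ is determined by an $l$-generated
subalgebra of $\A$, and again $b\in A$.

Now let $\D$ be a finite amalgam of a finite span $\B\geq\A\leq\C$, and let
$f,g\colon\D\to\D\amalg_{\A}\D$ be the canonical maps. They have a common left
inverse, so they are injective, and $f(d)=g(d')$ implies $d=d'$. In that case
$\A$ determines $d$, so $d\in A$. Thus $f|_B$ and $g|_C$ give a strong amalgam.
Compactness extends this to all spans, as in Lemma~\ref{Lem:OneStep}.
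Decidability follows from (2) and Theorem~\ref{Thm:Main}.
\end{proof}

\subsection*{Injective algebras}

An algebra $\M\in\CM$ is \emph{injective} in $\CA$ if, for all $\A\leq\C$ in
$\CA$, every homomorphism $\A\to\M$ extends to $\C$. By local finiteness and
compactness of the space $M^C$, it is enough to check this for finite $\C$.
T\'oth and Waldhauser \cite{TW} showed that a finite algebra is injective among
its finite subpowers exactly when it is polymorphism-homogeneous in the sense
of \cite{PP}. The first half of the proof of Lemma~\ref{Lem:Split} is enough to
decide this property.

\begin{proposition}\label{Prop:Inj}
An algebra $\M\in\CM$ is injective in $\CA$ if and only if every homomorphism
into $\M$ from an $(m+3)$-generated subalgebra of a product of at most $s(m+3)$
members of $\CM$ extends to that product. Hence injectivity is decidable.
\end{proposition}

\begin{proof}
Assume the extension condition. By Lemma~\ref{Lem:Shrink}, it then holds for
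$(m+3)$-generated subalgebras of arbitrary members of $\CA$. Suppose that
$\A\leq\C$ are finite and that $w\colon\A\to\M$ does not extend to $\C$. Define
$T$, $S$, $J$, $\D$ and $\theta$ as in the proof of Lemma~\ref{Lem:Split}. The
proof of \eqref{Eq:Ker} used only the minimality of $S$. So $w$ induces a
homomorphism on the image of $\D$ in $\C/\theta$, and by hypothesis this
extends to $\C/\theta$. The resulting point $y$ of $\C$ agrees with $w$ on
$T\cup J$. For $a\in S\setminus J$ we have $y(a)=y(\bar a)=w(\bar a)=w(a)$. So
$S$ is not an obstruction, a contradiction. The converse is trivial.
\end{proof}

\subsection*{Distributive lattice-based algebras}

As in \cite{CP}, a class is \emph{$\CCD$-based} if its members have term
reducts in $\CCD$, given by the same terms throughout the class. A finitely
generated $\CCD$-based quasivariety admits free products if and only if it is
generated by one finite algebra \cite[Theorem~3.7]{CP}. For these classes,
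stable points yield an analogue of the theorem of Bergman and McKenzie
\cite{BM} on varieties.

\begin{proposition}\label{Prop:DBased}
Let $\CA=\ISP(\M)$, where $\M$ is a finite $\CCD$-based algebra. Then $\CA$ has
the amalgamation property if and only if $\CA=\ISP(\N)$ for some finite $\N$
that is injective in $\CA$.
\end{proposition}

\begin{proof}
Sufficiency follows from Lemma~\ref{Lem:Points}. For necessity, call an
extension of $\M$ in $\CA$ \emph{essential} if equality is its only
$\CA$-congruence that restricts to equality on $M$. By Lemma~\ref{Lem:Shrink},
essential extensions have bounded finite size. Let $\N$ be one of largest size.
Then $\CA=\ISP(\N)$, and from now on we take $\CM=\{\N\}$.

Given a finite $\B\geq\N$ in $\CA$, factor $\B$ by an $\CA$-congruence that is
maximal among those restricting to equality on $M$. The quotient is an
essential extension of $\M$ in which $\N$ embeds, so this embedding is onto.
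Thus $\B$ retracts onto $\N$, which means that $\mathrm{id}_N$ is a stable
point.

Let $\A\leq\N^t$ with $t$ finite, and let $h\colon\A\to\N$ be a homomorphism.
Put $n=t+|N|$. Lemma~\ref{Lem:Stable}(ii), applied to the diagonal of $\N^n$,
gives a stable point $p\colon\N^n\to\N$ with $p(a,\dots,a)=a$ for all $a\in N$.
By congruence-distributivity, $\ker p$ is a product of congruences on the
factors. Fewer than $|N|$ of these are proper, so there are $t$ coordinates on
which $p$ does not depend. Embed $\A$ in $\N^n$ by using the given inclusion on
those coordinates and $h$ on all the others. Then $p$ restricts to $h$, so $h$
is stable by Lemma~\ref{Lem:Stable}(ii). Hence $\N$ is injective.
\end{proof}

The assumption of free products cannot be dropped. The next example also shows
that criteria relying on congruence extension do not cover all $\CCD$-based
quasivarieties.

\begin{example}\label{Ex:NoCEP}
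Add a constant $e$ to the language of MV-algebras. Let $\mathbf 2_0$ and
$\mathbf 2_1$ be the two-element chain with $e=0$ and with $e=1$, respectively,
and let $\mathbf 3_0$ be the three-element chain with $e=0$. Put
\[
\CA=\ISP(\{\mathbf 2_0,\ \mathbf 2_1,\ \mathbf 3_0\times\mathbf 2_1\}).
\]
The complemented element $e$ splits each member of $\CA$ as $\A_0\times\A_1$,
with $\A_0\in\ISP(\mathbf 3_0)$ and $\A_1\in\ISP(\mathbf 2_1)$, and embeddings
split in the same way. Such a product belongs to $\CA$ exactly when $\A_1$ is
non-trivial or $\A_0$ is Boolean. Indeed, the quasi-identity
$e\approx0\Rightarrow x\oplus x\approx x$ holds in $\CA$, and a non-trivial
$\A_1$ has a homomorphism to $\mathbf 2_1$ that can be paired with any
homomorphism $\A_0\to\mathbf 3_0$.

A finite MV-chain is injective in the quasivariety it generates, so spans can
be amalgamated one factor at a time. If the second factor of the base is
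non-trivial, the resulting amalgam lies in $\CA$. If it is trivial, all three
algebras lie in $\ISP(\mathbf 2_0)$ and can be amalgamated there. So $\CA$ has
the amalgamation property.

On the other hand, consider
$\mathbf 2_0\times\mathbf 2_1\leq\mathbf 3_0\times\mathbf 2_1$. The kernel of
the first projection is a proper $\CA$-congruence on the smaller algebra, and
it contains $(e,0)$. Since $\mathbf 3_0$ is simple and not Boolean, the only
$\CA$-congruence on the larger algebra containing $(e,0)$ is the total one. So
$\CA$-congruences do not always extend.
\end{example}

\subsection*{The number of generators}

Our last example shows that the bound $3m$ in Theorem~\ref{Thm:Main} cannot be
lowered to $m-2$.

\begin{example}\label{Ex:Lower}
Let $m\geq3$. Equip $M=\{1,\dots,m\}$ with the ternary discriminator and the
$m$-ary operation
\[
f(a_1,\dots,a_m)=
\begin{cases}
a_2&\text{if $i\mapsto a_i$ is an odd permutation of $M$},\\
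a_1&\text{otherwise}.
\end{cases}
\]
Every non-empty subset of $M$ forms a subalgebra, and every non-trivial
subalgebra is simple. The automorphisms of $\M$ are the even permutations, while
every injection of a proper subalgebra into $M$ is an embedding.

Let $\A\leq\M^n$ be $(m-2)$-generated and let $x\colon\A\to\M$ be a point. If
$x$ is constant, it extends to $\M^n$. Otherwise congruence-distributivity and
simplicity give $x=\sigma\circ\pi_i|_A$ for a projection $\pi_i$ and an
injection $\sigma$ defined on $\pi_i(A)$. This set has at most $m-2$ elements,
so $\sigma$ extends to an even permutation, and again $x$ extends to $\M^n$. By
Lemma~\ref{Lem:Points}, $\ISP(\M)$ satisfies $\AP{m-2}$.

Now embed the subalgebra $\{1,\dots,m-1\}$ in $\M$ by inclusion and by the
restriction of a transposition $\tau$. An amalgam would yield endomorphisms $x$
and $y$ of $\M$ such that $x(1)\neq x(2)$ and $x$ agrees with $y\circ\tau$ on
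this subalgebra. Both would be non-constant, and hence even permutations.
Permutations agreeing on $m-1$ elements are equal, so $x=y\circ\tau$, which is
impossible. Thus $\ISP(\M)$ does not have the amalgamation property.
\end{example}

\end{document}
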